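# A short proof that the Lambek calculus with Kleene star is Π⁰₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov proved that derivability in the infinitary Lambek calculus with Kleene star, without additives, is $\Pi^0_1$-complete. His lower bound rests on a long proof-theoretic construction of grammars with unique type assignment. We replace it by a one-page argument. A Kleene star in a denominator chooses among the productions of a grammar, and one explicit language model shows that it chooses exactly one. A variant of the argument works with only one division and the star, which settles two complexity questions left open by Kuznetsov.

## 1. Introduction

Let $\mathbf L^*_\omega$ be the Lambek calculus with connectives $\backslash,\ /,\ \cdot,\ {}^*$, with empty antecedents allowed and an $\omega$-rule for the star. It has no unit, meet or join.

**Theorem 1** (Kuznetsov [6]). *Derivability in $\mathbf L^*_\omega$ is $\Pi^0_1$-complete.*

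### Previous proofs

For the larger calculus with meet and join, Palka [8] proved cut elimination and the $\Pi^0_1$ upper bound. Buszkowski [2] proved hardness by reduction from the totality problem for context-free grammars. He used join to range over letters and meet to choose among the types of a letter. He could remove either connective, but not both.

Kuznetsov removed both by giving each letter a single star-free type. He first did this for the variant with nonempty antecedents [5], using a theorem of Safiullin [10], and then for $\mathbf L^*_\omega$ [6]. The latter construction takes thirteen lemmas. It uses an analysis of principal occurrences in cut-free derivations, special sentinel formulas, the free-group interpretation, and Pentus's conjoinability theorem [9].

I know of no simpler proof in the literature. The closest later work I know is that of Vishnikin and Okhotin [11]. They simulate the choice of a type in basic categorial grammars, using several layers of star-free gadgets.

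### What is new

Theorem 1 does not require the types of letters to be star-free. The classical identity

$$(A_1\vee\dots\vee A_m)^*=(A_1^*\cdots A_m^*)^*$$

expresses a *repeated* choice without additives. Buszkowski used it in the antecedent, to range over words. We also use it in a denominator, to choose a production. Each alternative ends with a marker and only one marker is available, so the repeated choice is made exactly once.

The outer shape of our types follows Safiullin and Kuznetsov. However, their sentinels become plain variables, and their simulated disjunction becomes the expression above. Correctness is checked in a single language model. The lower bound therefore needs no cut elimination, no analysis of derivations and no conjoinability. (Iteration in denominators was studied earlier, together with meet, in [7].)

Section 3 contains the whole hardness proof. Section 4 gives a short proof of the upper bound, which [6] quotes from Palka. Section 5 is not needed for Theorem 1. It recovers the hardness results of [6] for three classes of models and proves the following strengthening, which to my knowledge is new.

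**Theorem 2.** *Derivability in $\mathbf L^*_\omega$ is $\Pi^0_1$-complete already for sequents built from $/$ and ${}^*$ alone.*

Hardness for $\{\cdot,/,{}^*\}$ and for $\{\backslash,/,{}^*\}$ was left open in [6, §7]. Both follow from Theorem 2.

We do not reprove two by-products of the construction in [6]: star-free unique type assignment, and hardness for sequents with no star under a division.

## 2. Preliminaries

Capital Greek letters $\Gamma,\Delta,\Pi,\Theta$ denote finite, possibly empty, sequences of formulas, and $A^n$ is the sequence of $n$ copies of $A$. The calculus has the axioms $A\to A$, the cut rule, and the following rules.

$$
\frac{\Pi\to A\qquad \Gamma,B,\Delta\to C}{\Gamma,B/A,\Pi,\Delta\to C}\,(/L)
\qquad
\frac{\Pi,A\to B}{\Pi\to B/A}\,(/R)
$$

$$
\frac{\Pi\to A\qquad \Gamma,B,\Delta\to C}{\Gamma,\Pi,A\backslash B,\Delta\to C}\,(\backslash L)
\qquad
\frac{A,\Pi\to B}{\Pi\to A\backslash B}\,(\backslash R)
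$$

$$
\frac{\Gamma,A,B,\Delta\to C}{\Gamma,A\cdot B,\Delta\to C}\,(\cdot L)
\qquad
\frac{\Gamma\to A\qquad\Delta\to B}{\Gamma,\Delta\to A\cdot B}\,(\cdot R)
$$

$$
\frac{(\Gamma,A^n,\Delta\to C)_{n\ge0}}{\Gamma,A^*,\Delta\to C}\,({*}L)
\qquad
\frac{\Pi_1\to A\quad\cdots\quad\Pi_n\to A}{\Pi_1,\dots,\Pi_n\to A^*}\,({*}R),\ n\ge0
$$

Derivations are well-founded trees, and $\vdash$ denotes derivability.

A *language model* assigns to each variable $p$ a language $[\![p]\!]$ over a fixed alphabet. Product and comma are interpreted as concatenation, the empty sequence as $\{\varepsilon\}$, and star as Kleene closure. The divisions are interpreted by

$$[\![B/A]\!]=\{u: u[\![A]\!]\subseteq[\![B]\!]\},\qquad [\![A\backslash B]\!]=\{u: [\![A]\!]u\subseteq[\![B]\!]\}.$$

A sequent $\Gamma\to A$ is *true* if $[\![\Gamma]\!]\subseteq[\![A]\!]$. The axioms are true and every rule, including cut, preserves truth. Hence derivable sequents are true (*soundness*).

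We use two textbook facts, both also used in [6].

* It is $\Pi^0_1$-hard to decide whether a given context-free grammar generates all words over its alphabet [4, §8.6].
* A context-free grammar that does not generate $\varepsilon$ can be effectively put in *Greibach normal form*. In this form each production is $X\Rightarrow aY_1\dots Y_k$, with $a$ a terminal, $k\ge0$, and $Y_1,\dots,Y_k$ nonterminals [3; 4, §4.6].

## 3. Hardness

Suppose we are given a context-free grammar for a language $M\subseteq\Sigma^*$. Pick $c\in\Sigma$ and compute a grammar for $cM$ in Greibach normal form, with nonterminals $N$ and start symbol $S$. We may assume that every $a\in\Sigma$ occurs in a production, by adding $D\Rightarrow a$ for a new, unreachable nonterminal $D$.

Let $L_X\subseteq\Sigma^*$ be the language generated from $X\in N$. Then $M=\Sigma^*$ if and only if $c\Sigma^*\subseteq L_S$. We construct a sequent that is derivable exactly in this case.

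### The sequent

For a nonempty finite set of formulas $F=\{A_1,\dots,A_m\}$, listed in any order, put

$$\langle F\rangle=(A_1^*\cdot\ldots\cdot A_m^*)^*.$$

This formula has three immediate properties.

**(a)** If $\vdash\Pi\to A$ for some $A\in F$, then $\vdash\Pi\to\langle F\rangle$. To see this, apply $({*}R)$ with $n=1$ for $A$ and with $n=0$ for the other members of $F$. Then apply $(\cdot R)$ and $({*}R)$.

**(b)** If $\vdash\Gamma,\Pi\to C$ for every finite sequence $\Pi$ of members of $F$, then $\vdash\Gamma,\langle F\rangle\to C$. To see this, work upwards: apply $({*}L)$ to the outer star, $(\cdot L)$ to the products, and $({*}L)$ to the inner stars.

**(c)** In every language model, $[\![\langle F\rangle]\!]=\bigl(\bigcup_{A\in F}[\![A]\!]\bigr)^*$.

Take the nonterminals as variables, together with one further variable $z$. For $a\in\Sigma$ define

$$R_a=\{\,(z/Y_1)\cdot\ldots\cdot(z/Y_k)\cdot X\ :\ X\Rightarrow aY_1\dots Y_k\text{ is a production}\,\},$$

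$$K_a=z/\langle R_a\rangle .$$

A production with $k=0$ contributes just the formula $X$. For a word $w=a_1\dots a_n$, write $K_w$ for the sequence $K_{a_1},\dots,K_{a_n}$. Our sequent is

$$K_c,\ \langle\{K_a:a\in\Sigma\}\rangle\ \to\ z/S. \tag{$\sigma$}$$

### If $c\Sigma^*\subseteq L_S$, then $\sigma$ is derivable

By (b), it suffices to show that $w\in L_X$ implies $\vdash K_w\to z/X$. We use induction on $|w|$.

Write $w=aw_1\dots w_k$, where $X\Rightarrow aY_1\dots Y_k$ is a production and $w_i\in L_{Y_i}$. By induction, $\vdash K_{w_i}\to z/Y_i$. The axiom $X\to X$, the rule $(\cdot R)$ and (a) give

$$\vdash K_{w_1},\dots,K_{w_k},X\to\langle R_a\rangle .$$

Now $(/L)$ with the axiom $z\to z$ gives $\vdash K_w,X\to z$, and $(/R)$ gives $\vdash K_w\to z/X$.

### If $\sigma$ is derivable, then $c\Sigma^*\subseteq L_S$

Consider the language model over the alphabet $\Sigma\cup N$ given by

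$$[\![X]\!]=\{X\}\quad(X\in N),\qquad 
[\![z]\!]=(\Sigma\cup N)^*\setminus\{\,uX: X\in N,\ u\in\Sigma^*\setminus L_X\,\}.$$

By the definition of division,

$$[\![z/X]\!]\cap\Sigma^*=L_X. \tag{1}$$

**Claim.** $a\in[\![K_a]\!]$ for every $a\in\Sigma$.

*Proof.* Let $v\in[\![\langle R_a\rangle]\!]$. We must show that $av\in[\![z]\!]$. This is automatic unless $v=uX$ with $u\in\Sigma^*$ and $X\in N$, so assume that $v$ has this form.

By (c), $v$ is a concatenation of blocks, each in $[\![B]\!]$ for some $B\in R_a$. Every block ends with a nonterminal, and $v$ contains exactly one nonterminal. So there is exactly one block.

Thus there is a production $X\Rightarrow aY_1\dots Y_k$ with $u=u_1\dots u_k$ and $u_i\in[\![z/Y_i]\!]$. By (1), $u_i\in L_{Y_i}$. Hence $au\in L_X$, and $av=auX\in[\![z]\!]$. ∎

By the Claim and (c), the interpretation of the antecedent of $\sigma$ contains $c\Sigma^*$. If $\sigma$ is derivable, soundness and (1) give

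$$c\Sigma^*\subseteq[\![z/S]\!]\cap\Sigma^*=L_S .$$

So $\sigma$ is derivable if and only if $M=\Sigma^*$. Since $\sigma$ is computable from the grammar, derivability is $\Pi^0_1$-hard. ∎

## 4. The upper bound

Membership in $\Pi^0_1$ is due to Palka [8]. For completeness, we deduce it by a standard proof-search argument from her cut-elimination theorem: *every derivable sequent has a derivation without cut* [8].

Drop the cut rule. In $({*}R)$, require each $\Pi_i$ to be nonempty. This loses nothing, since premises with empty $\Pi_i$ can be deleted. Regard axioms as inferences with no premises. Then each sequent is the conclusion of only finitely many inferences, and these can be listed effectively.

Each premise arises from its conclusion by replacing one formula with finitely many copies of its proper subformulas, and possibly deleting other formulas. So the relation "is a premise of" is well-founded. Indeed, the natural sum of the ordinals $\omega^{|A|}$, taken over the formulas $A$ of the sequent, strictly decreases. Here $|A|$ is the length of $A$.

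Define a *refutation* of a sequent inductively. For each inference with that conclusion, it specifies one premise and a refutation of that premise. Refutations are finite trees and can be checked effectively.

A sequent is underivable if and only if every inference with that conclusion has an underivable premise. By well-founded induction, it is underivable if and only if it has a refutation. Hence the underivable sequents are recursively enumerable.

This completes the proof of Theorem 1. ∎

## 5. Supplements

We keep the grammar and the letter $c$ from Section 3.

### 5.1. Classes of models

In a *relational model*, variables denote binary relations on a set. Product is composition, star is reflexive-transitive closure, and the divisions are the residuals of composition. In particular, $(s,t)\in[\![B/A]\!]$ means that $(s,r)\in[\![B]\!]$ whenever $(t,r)\in[\![A]\!]$. The rules are sound for these models too.

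The following results are obtained in [6, §6] with the help of completeness theorems. Here explicit models suffice.

**Corollary.** *Validity of $\mathbf L^*_\omega$-sequents is $\Pi^0_1$-hard over language models, over language models in which all variables denote regular languages, and over relational models.*

*Proof.* If $c\Sigma^*\subseteq L_S$, then $\sigma$ is derivable and hence valid in all three classes. Otherwise fix $w\in c\Sigma^*\setminus L_S$. Section 3 already falsifies $\sigma$ in a language model.

*Regular languages.* The proof of the Claim uses only the inclusions $aL_{Y_1}\cdots L_{Y_k}\subseteq L_X$, one for each production. These remain true if we add to every $L_X$ all words of $\Sigma^*$ longer than $w$. In the resulting model $[\![z]\!]$ is cofinite, and $w$ still falsifies $\sigma$.

*Relations.* On the set $(\Sigma\cup N)^*$, let $[\![X]\!]$ consist of all pairs $(t,tX)$. Let $[\![z]\!]$ consist of all pairs except the $(s,tX)$ with $X\in N$ and $t\in\Sigma^*\setminus sL_X$. For $t\in\Sigma^*$ we then have $(s,t)\in[\![z/X]\!]$ if and only if $t\in sL_X$, and in that case $s\in\Sigma^*$.

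Call a pair a *step* if it lies in $[\![B]\!]$ for some $B\in R_a$. Every step ends at a word whose last symbol is a nonterminal. Suppose a chain of steps leads from $sa$ to $tX$, where $t\in\Sigma^*$. The chain is nonempty. Its last step starts at some $r$ with $t\in rL_{Y_1}\cdots L_{Y_k}$, for a production $X\Rightarrow aY_1\dots Y_k$. Since $r\in\Sigma^*$, no step precedes it. So $r=sa$ and $t\in sL_X$, which gives $(s,tX)\in[\![z]\!]$.

Thus $(s,sa)\in[\![K_a]\!]$ for all $s$ and all $a\in\Sigma$. The pair $(\varepsilon,w)$ therefore falsifies $\sigma$. ∎

### 5.2. One division and the star: proof of Theorem 2

Only hardness needs proof. We combine choice by stars with two known devices. These are the usual categorial types of a Greibach grammar [1], and the pseudo-double negation that [6, §7], following [2], suggests for removing products.

For $\Delta=B_1,\dots,B_k$, write $A/\Delta$ for $(\cdots(A/B_k)\cdots)/B_1$, which is $A$ if $k=0$. Then $[\![A/\Delta]\!]=\{u:u[\![\Delta]\!]\subseteq[\![A]\!]\}$.

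The *types of* $a\in\Sigma$ are the formulas $X/(Y_1,\dots,Y_k)$, one for each production $X\Rightarrow aY_1\dots Y_k$. If they are $T_1,\dots,T_m$, put

$$J_a=z/\bigl((z/T_1)^*,\dots,(z/T_m)^*\bigr).$$

Let $\Theta$ be the sequence of the formulas $J_a^*$ for $a\in\Sigma$, and put $\rho(\Delta)=z/(z/\Delta)$. The sequent

$$\rho(J_c),\ \rho(\Theta)^*,\ \rho(z/S)\ \to\ z \tag{$\tau$}$$

uses only $/$ and ${}^*$. We show that it is derivable if and only if $c\Sigma^*\subseteq L_S$.

**Suppose $c\Sigma^*\subseteq L_S$.** Two *rotation* rules follow from $(/R)$, $({*}R)$ and $(/L)$:

$$\frac{\Gamma,\Delta\to z}{\rho(\Delta),\Gamma\to z}\qquad\qquad
\frac{\Gamma,T\to z}{J_a,\Gamma\to z}\quad(T\text{ a type of }a).$$

For the second rule, derive $(z/T)^*$ from $\Gamma$, and derive the other starred denominators from the empty sequence.

Now work upwards from $\tau$. Apply $({*}L)$, and then apply the first rotation $n+2$ times to the $n$-th premise. This leaves $J_c,\Theta^n,z/S\to z$. Further applications of $({*}L)$ leave sequents

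$$J_{a_1},\dots,J_{a_\ell},\ z/S\to z\qquad\text{with } a_1\dots a_\ell\in c\Sigma^*\subseteq L_S.$$

A parse tree of $a_1\dots a_\ell$ assigns to each $a_i$ a production, and hence a type $U_i$. Induction on the tree, using $(/L)$, gives $\vdash U_1,\dots,U_\ell\to S$. Applying the second rotation $\ell$ times leaves $z/S,U_1,\dots,U_\ell\to z$, which follows by $(/L)$.

**Suppose $w\in c\Sigma^*\setminus L_S$.** Use the alphabet $\Sigma\cup\Sigma'\cup\Sigma''\cup\{\#,\#'\}$, where primes denote disjoint copies and are applied to words letter by letter. Put $[\![X]\!]=L_X$. Let $[\![z]\!]$ consist of all words except the following *forbidden* ones:

* (F1) $v''\,\#'\,u'$, where $uv=w$;
* (F2) $v'\,\#\,u$, where $uv=w$;
* (F3) all words in $(\Sigma')^*\Sigma^+$.

We make three observations.

1. We have $a\in[\![T]\!]$ for each type $T$ of $a$. Also $\#\in[\![z/S]\!]$, because the only forbidden word beginning with $\#$ is $\#w$, and $w\notin L_S$.

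2. We have $a'\in[\![J_a]\!]$, and hence $a'\in[\![\Theta]\!]$. Otherwise some $a'x$ is forbidden, where $x$ is a concatenation of blocks, each in $[\![z/T]\!]$ for some type $T$ of $a$. By observation 1, $ya$ is not forbidden for any block $y$.

   The word $a'x$ has form (F2) or (F3). So $x$ is nonempty and contains at most one $\#$, and its $\#$-free factors lie in $(\Sigma')^*\Sigma^*$. By (F3), every block must contain $\#$. Hence $x$ is the only block, and $x=v'\#u$ with $uav=w$. But then $xa$ is forbidden by (F2), a contradiction.

3. Let $d\in\Sigma'\cup\{\#\}$. By (F1) and (F2), if $d'x$ is forbidden then so is $xd$. Consequently $d\in[\![\Delta]\!]$ implies $d'\in[\![\rho(\Delta)]\!]$. Indeed, for $x\in[\![z/\Delta]\!]$ the word $xd$ is not forbidden, so neither is $d'x$.

Together these give $c''\in[\![\rho(J_c)]\!]$, $\Sigma''\subseteq[\![\rho(\Theta)]\!]$ and $\#'\in[\![\rho(z/S)]\!]$. So $w''\#'$ belongs to the interpretation of the antecedent of $\tau$. This word is forbidden by (F1), so $\tau$ is false in the model. By soundness, $\tau$ is not derivable. ∎
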